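\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\bD}{\mathbf D}
\newcommand{\bA}{\mathbf A}
\newcommand{\om}{\widetilde\omega}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\reg}{\mathrm{reg}}

\title[The exact domain in the cross theorem]{The exact domain of extension in the Hartogs cross theorem on complex analytic spaces}
\author{Claude}
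\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32D15, 32D10}
\keywords{Cross theorem, holomorphic measure, two-constant estimate, duality.}

\begin{document}

\begin{abstract}
Let $D_1,\dots,D_N$ be irreducible complex spaces and let $X$ be the cross defined by subsets $A_j\subset D_j$. We prove that every separately holomorphic function on $X$ extends to $\{\sum\gamma(z_j,A_j,D_j)<1\}$, where $\gamma$ is an extremal function built from holomorphic functions. When the $A_j$ are $F_\sigma$ sets, this is the exact domain of existence of one such function. For bounded functions and arbitrary sets $A_j$ we find the best exponent in the two-constant estimate at every point. For mappings into spaces with the Hartogs extension property, we extend Nguy\^en's cross theorem to singular spaces and to a larger domain, which may be nonempty even if $A_1$ is pluripolar. These results answer Nguy\^en's question on the optimality of his theorem.
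\end{abstract}
\maketitle

\section{Introduction}

This article determines how far a separately holomorphic function on a cross extends when the factors of the cross are complex spaces, with no assumption of smoothness or convexity.

Hartogs' theorem on separate holomorphy uses all coordinate lines. Terada \cite{te1,te2} showed that, in one of two directions, a nonpolar family of lines is enough, and that this condition is necessary for families of type $F_\sigma$. Siciak \cite{si} and Zahariuta \cite{za} restricted the lines in every direction and described the resulting domain by extremal functions. Alehyane and Zeriahi \cite{az} treated domains in Stein manifolds and targets with the Hartogs extension property.

Nguy\^en \cite{ng1} removed the Stein hypothesis. On arbitrary complex manifolds he obtained extension to the set $\widehat X$ where the sum of the plurisubharmonic measures is less than $1$. He ended his paper by asking whether $\widehat X$ is always optimal for functions.

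Later work added boundary crosses \cite{ng2}, singular sets \cite{np}, crosses with larger branches \cite{jp1}, and generalized crosses in Stein spaces \cite{le}. The book \cite{jp2} gives a systematic account. In these results the domain is again described by plurisubharmonic extremal functions, and the question of maximality is raised again in \cite{np}.

We show that the domain and the estimate in Nguy\^en's theorem can both be improved, and we find their exact forms. The plurisubharmonic measure has to be replaced by the best exponent in the two-constant inequality for holomorphic functions. The answer to Nguy\^en's question is positive for $F_\sigma$ subsets of Stein manifolds. It is negative for some open subsets of other manifolds, and also for some $G_\delta$ subsets of convex domains. The second phenomenon occurs for all targets with the Hartogs extension property, and it leads to the exact hypothesis in Terada's theorem.

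Section 2 contains the statements and Section 3 the tools. Sections 4, 5 and 6 deal with bounded functions, general functions and mappings respectively. Section 7 gives examples and lists what remains open.

\section{Preliminaries and statement of the main results}

Complex spaces are reduced, Hausdorff and second countable. Target spaces $Z$ are irreducible, as in \cite{ng1}, and Stein manifolds are connected. ``Pluripolar'' means locally pluripolar. We write $E$ for the unit disc, $|g|_S$ for $\sup_S|g|$, and $h^*$ for the upper semicontinuous regularization of $h$.

\subsection{Plurisubharmonic measures and crosses}
Let $A$ be a subset of a manifold $D$. Let $h_{A,D}$ be the supremum of the plurisubharmonic (psh) functions that are $\le1$ on $D$ and $\le0$ on $A$. Let $A^*$ be the set of points $a\in\overline A$ at which $A$ is locally pluriregular, that is, $h^*_{A\cap U,U}(a)=0$ for all open $U\ni a$. The {\it plurisubharmonic measure} is $\om(\cdot,A,D):=h^*_{A^*,D}$. By \cite{bt}, $A\setminus A^*$ is pluripolar, $\om$ vanishes on $A^*$, and $\om$ is the largest psh function $\le1$ which is $\le0$ on $A$ outside a pluripolar set. We also put
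$$\om_\sigma(\cdot,A,D):=\big(\sup\{\om(\cdot,F,D):\ F\supset A,\ F\text{ is an $F_\sigma$ set}\}\big)^*.$$
Thus $\om_\sigma\le\om$, with equality if $A$ is an $F_\sigma$ set. If $D$ is singular, we define both functions on the regular part $D_\reg$ using $A\cap D_\reg$, and extend them to $D$ by taking the upper limit.

Let $N\geq2$ and $\varnothing\ne A_j\subset D_j$. Put $\bD:=D_1\times\dots\times D_N$, $\bA:=A_1\times\dots\times A_N$, and
$$X=\X(A_1,\dots,A_N;D_1,\dots,D_N):=\bigcup_{j=1}^N A_1\times\dots\times D_j\times\dots\times A_N.$$
A mapping $f:X\to Z$ belongs to $\cO_s(X,Z)$ if it is holomorphic in $z_j\in D_j$ whenever the other variables $z_i$ are fixed in $A_i$. We omit $Z$ when $Z=\C$. In inductions, a $1$-fold cross means $D_1$. Define the open sets
\begin{align*}
\widehat X&:=\Big\{z\in\bD:\ \sum_{j=1}^N\om(z_j,A_j,D_j)<1\Big\},\\
\widehat X_\sigma&:=\Big\{z\in\bD:\ \om_\sigma(z_1,A_1,D_1)+\sum_{j=2}^N\om(z_j,A_j,D_j)<1\Big\}\supset\widehat X.
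\end{align*}
A {\it domain} in $\bD$ is a connected open subset of $\bD_\reg$. A function $h\in\cO(\Omega)$ {\it continues to} a domain $W$ if some element of $\cO(W)$ equals $h$ on a nonempty open subset of $W\cap\Omega$.

\subsection{Holomorphic measures}
Let $D$ be irreducible and $K\subset L\subset D$. Call $v=c\log|g|$, with $c>0$ and $g\in\cO(D)$, a {\it competitor} for $(K,L)$ if $v\le0$ on $K$ and $v\le1$ on $L$. For $z\in L$ let $\beta(z,K,L)\in[0,1]$ be the supremum of $v(z)$ over all competitors. It decreases when $K$ or $L$ increases. If $|g|_K\le m$, $|g|_L\le M$ and $0<m\le M$, then
\begin{equation}\label{two}
|g(z)|\le m^{1-\theta}M^{\theta}\qquad\text{whenever }\beta(z,K,L)\le\theta\le1.
\end{equation}
We call $(K,L)$ a {\it compact pair} if $K$ and $L$ are compact and $\varnothing\neq K\subset\Int L$. The {\it holomorphic measure} of a nonempty set $A\subset D$ is the upper semicontinuous function
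$$\gamma(z,A,D):=\inf\{\beta^*(z,K,L):\ (K,L)\text{ a compact pair},\ K\subset A,\ z\in\Int L\}.$$
Extremal functions of this kind go back to Zahariuta \cite{za}. For a cross with irreducible factors we put
$$\widetilde X:=\Big\{z\in\bD:\ \sum_{j=1}^N\gamma(z_j,A_j,D_j)<1\Big\},\qquad \beta(z):=\sum_{j=1}^N\beta(z_j,A_j,D_j).$$
On a manifold $\beta(\cdot,A,D)\le\om(\cdot,A,D)$ for every $A$. By Proposition \ref{gamma} below, $\widehat X\subset\widetilde X$ for Borel subsets of manifolds, with equality if the manifolds are Stein.

\subsection{Motivation}
A space $Z$ has the {\it Hartogs extension property} if, for all $p\ge2$ and $0<r<1$, every holomorphic mapping from $\{z\in E^p:\max_{j<p}|z_j|<r\text{ or }|z_p|>1-r\}$ to $Z$ extends holomorphically to $E^p$. Our starting point is the following result.

\begin{thmone}[Nguy\^en {\cite[Theorem A]{ng1}}]
Let the $D_j$ be complex manifolds, not necessarily connected, let the $A_j$ be nonpluripolar, and let $Z$ have the Hartogs extension property. For each $f\in\cO_s(X,Z)$ there is a unique $\hat f\in\cO(\widehat X,Z)$ equal to $f$ on $X\cap\widehat X$. If $Z=\C$ and $f$ is bounded, then $|\hat f(z)|\le|f|_{\bA}^{1-\omega(z)}|f|_X^{\omega(z)}$, where $\omega(z)=\sum\om(z_j,A_j,D_j)$.
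\end{thmone}

Question 2 of \cite{ng1} asks whether $\widehat X$ is always the envelope of holomorphy of $X$ when $Z=\C$.

\subsection{Statement of the main results and outline of the proofs}
The first theorem gives the exact domain.

\begin{thmA}
Let the $D_j$ be irreducible complex spaces and the $A_j\subset D_j$ arbitrary nonempty sets.

1) Let $Z$ be a Stein space. For each $f\in\cO_s(X,Z)$ there is $\hat f\in\cO(\widetilde X,Z)$ equal to $f$ on $X\cap\widetilde X$. For $Z=\C$, the operator $f\mapsto\hat f$ is an algebra homomorphism which sends $F|_X$ to $F|_{\widetilde X}$ for all $F\in\cO(\bD)$.

2) If the $A_j$ are $F_\sigma$ sets, there is $f\in\cO_s(X)$ such that every domain to which $\hat f$ continues is contained in $\widetilde X$.
\end{thmA}

We do not assert that $\widetilde X$ is connected; $\hat f$ is given on all its components by one formula. For Borel subsets of manifolds it agrees on $\widehat X$ with the extension of Theorem 1, by uniqueness.

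The second theorem gives the exact estimate.

\begin{thmB}
Let the $D_j$ be irreducible complex spaces and the $A_j\subset D_j$ arbitrary nonempty sets.

1) For each bounded $f\in\cO_s(X)$ there is a function $\hat f$ on $\{\beta<1\}$ which is holomorphic in the interior of this set, equals $f$ on $X\cap\{\beta<1\}$, and satisfies
$$|\hat f(z)|\le|f|_{\bA}^{1-\beta(z)}\,|f|_X^{\beta(z)}.$$
If $f=F|_X$ with $F\in\cO(\bD)$ bounded, then $\hat f=F$.

2) If $z\in\bD$, $0\le t\le1$ and $t<\beta(z)$, there is a bounded $F\in\cO(\bD)$ with $|F(z)|>|F|_{\bA}^{1-t}|F|_X^t$.
\end{thmB}

Thus the exponent cannot be lowered at any point. Moreover, if $\beta(z)>1$, the case $t=1$ gives a function $1/(F-F(z))$ which is bounded on $X$ and has a pole at $z$. Theorem B has content even for countable sets $A_j$ (Example \ref{discrete}).

Theorem A fails for general targets with the Hartogs extension property (Example \ref{grauert}). For these we prove the following.

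\begin{thmC}
Let the $D_j$ be arbitrary complex spaces and the $A_j\subset D_j$ arbitrary nonempty sets.

1) Let $Z$ have the Hartogs extension property. For each $f\in\cO_s(X,Z)$ there is a unique $\hat f\in\cO(\widehat X_\sigma,Z)$ equal to $f$ on $X\cap\widehat X_\sigma$.

2) Suppose that the $D_j$ are Stein manifolds and that $A_2,\dots,A_N$ are $F_\sigma$ sets. If a domain $W$ contains a point at which the sum defining $\widehat X_\sigma$ exceeds $1$, then for some $f\in\cO_s(X)$ the function $\hat f$ does not continue to $W$.
\end{thmC}

The asymmetry is necessary: $\om_\sigma$ cannot be used in two factors at once (Example \ref{gdelta}). The proof also gives the exact form of Terada's theorem.

\begin{corD}
Let $A$ be a nonempty subset of a Stein manifold $D$. The following are equivalent:

(i) $A$ is not contained in a pluripolar $F_\sigma$ set;

(ii) for every $Z$ with the Hartogs extension property, every separately holomorphic mapping $\X(A,E;D,E)\to Z$ is holomorphic on $D\times E$;

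(iii) the same holds for $Z=\C$.
\end{corD}

Theorems A and B are proved without using any earlier cross theorem. By duality, inequality \eqref{two} expands evaluation at $z$ in a series of finitely supported measures on $K$. The tensor product of $N$ such series converges on separately holomorphic functions when the sum of the exponents is less than $1$. This is the mechanism of the real interpolation method of Lions and Peetre \cite{lp}. It takes the place of the Hilbert scales of \cite{za} and the holomorphic discs of \cite{ng1}. Jensen measures and an induction on $N$ then remove the boundedness assumption. For Theorem C we combine Theorem 1 with a resolution of singularities, and with a normal family argument which replaces $A_1$ by $F_\sigma$ supersets.

\section{Preparatory results}

We use the following classical facts.

\begin{itemize}
\item[(F1)] Every complex space $D$ has a resolution $\pi:\cM\to D$. Here $\cM$ is a manifold, $\pi$ is proper, onto and biholomorphic over $D_\reg$, and $\pi^{-1}(D_\reg)$ is dense. If $D$ is irreducible, $\cM$ is connected (Hironaka; see \cite{bm}).
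\item[(F2)] For a complex space $U$, $\cO(U)$ is a closed subspace of $\mathcal C(U)$. It is a nuclear Fr\'echet space, and Montel's theorem holds in it.
\item[(F3)] If $h$ is the supremum of a family of psh functions that is locally bounded above, then $h^*$ is psh and $\{h<h^*\}$ is pluripolar. A Borel set is pluripolar if all its compact subsets are \cite{bt}. In a Stein manifold, a countable union of pluripolar sets lies in $\{u=-\infty\}$ for some global psh function $u\not\equiv-\infty$ \cite{jo,be}.
\item[(F4)] If $D$ is a Stein manifold, $K\subset L$ are compact, and $u$ is psh on $D$ with $u\le0$ on $K$ and $u\le1$ on $L$, then $u\le\beta(\cdot,K,L)$ on $L$. Indeed, $u$ is a decreasing limit of continuous psh functions \cite{fn}. Each of these is a locally uniform limit of finite maxima of functions $c\log|g|$, by the Lelong--Bremermann lemma (see \cite{ayz}).
\end{itemize}

\subsection{Properties of the holomorphic measure}
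In this subsection $D$ is irreducible and $\pi:\cM\to D$ is a resolution. For $b=\beta(\cdot,K,L)$, the function $(b\circ\pi)^*$ is psh on $\pi^{-1}(\Int L)$ and equals $b\circ\pi$ almost everywhere. Since $\pi$ is proper and onto,
\begin{equation}\label{fibre}
b^*(z)=\max_{\pi^{-1}(z)}(b\circ\pi)^*,\qquad z\in\Int L.
\end{equation}
Two psh functions that agree almost everywhere coincide. Also, the maximum over a compact set commutes with decreasing limits of upper semicontinuous functions. Hence, for an increasing sequence of sets $K^n\subset K$,
\begin{equation}\label{ae}
\begin{gathered}
\text{if }\beta(\pi(\cdot),K^n,L)\to\beta(\pi(\cdot),K,L)\text{ a.e.\ on }\pi^{-1}(\Int L),\\
\text{then }\beta^*(\cdot,K^n,L)\searrow\beta^*(\cdot,K,L)\text{ everywhere on }\Int L.
\end{gathered}
\end{equation}

The next proof follows Bishop's construction of Jensen measures \cite{bi}.

\begin{lem}\label{jensen}
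Let $(K,L)$ be a compact pair, $z\in L$ and $\theta:=\beta(z,K,L)<1$. There is a probability measure $\nu$ on $K$ such that
$$1-\beta(z,S,L)\ge(1-\theta)\,\nu(\overline S)\qquad\text{for all }S\subset K.$$
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of $\varphi\in\mathcal C(K,\R)$ such that
$$\varphi>c\big((1-\theta)\log|g|-\log|g(z)|\big)\quad\text{on }K$$
for some rational $c>0$ and some $g\in\cO(D)$ with $|g|_L\le1$ and $g(z)\ne0$. This set is open and stable under multiplication by positive rationals. Taking products of powers of the functions $g$, we see that it is stable under addition. So $\Gamma$ is an open convex cone. It contains all strictly positive functions, and $0\notin\Gamma$ by \eqref{two}.

The Hahn--Banach theorem gives a probability measure $\nu$ with $\int\varphi\,d\nu\ge0$ for $\varphi\in\Gamma$. By monotone convergence,
$$\log|g(z)|\le(1-\theta)\int\log|g|\,d\nu\qquad\text{if }|g|_L\le1.$$
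If $v=c\log|g|$ is a competitor for $(S,L)$, we apply this to $e^{-1/c}g$ and obtain $v(z)-1\le-(1-\theta)\nu(\overline S)$.
\end{proof}

\begin{lem}\label{exhaust}
Let $(K,L)$ be a compact pair.

1) If arbitrary sets $K^n$ increase to $K$, then $\beta^*(\cdot,K^n,L)\searrow\beta^*(\cdot,K,L)$ on $\Int L$.

2) The same convergence holds for some increasing sequence of compact sets $K^n\subset K\cap\{\beta^*(\cdot,K,L)=0\}$.
\end{lem}

\begin{proof}
Write $b:=\beta(\cdot,K,L)$. By \eqref{ae} it is enough to prove that $\beta(z,K^n,L)\to b(z)$ for almost all $z$. This is clear where $b(z)=1$. Where $b(z)<1$, it suffices that $\nu(\overline{K^n})\to1$ for the measure $\nu$ of Lemma \ref{jensen}. Part 1) follows.

For Part 2), let $k$ be the largest integer for which there is $\Phi\in\cO(D,\C^k)$ such that $\Psi:=\Phi\circ\pi$ has rank $k$ somewhere. If $k=0$, then $\cO(D)=\C$ and $b=0$, and we take $K^n=K$. Otherwise fix such a $\Phi$, and let $\cM_0$ be the set where $\Psi$ has rank $k$. Its complement is analytic, and is a countable union of submanifolds on each of which $\Psi$ has constant rank less than $k$. So $\Psi(\cM\setminus\cM_0)$ is pluripolar.

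Cover $\cM_0\cap\pi^{-1}(\Int L)$ by countably many coordinate polydiscs contained in it, whose first $k$ coordinates are the components of $\Psi$. By the maximality of $k$, on each polydisc all the functions $g\circ\pi$, $g\in\cO(D)$, depend on these $k$ coordinates only. By (F3), the image under $\Psi$ of $\cM_0\cap\{b\circ\pi<(b\circ\pi)^*\}$ is therefore pluripolar as well.

Choose a psh function $u\not\equiv-\infty$ on $\C^k$ which is $-\infty$ on both images and negative on $\Phi(L)$. Put
$$P:=\{u\circ\Phi=-\infty\},\qquad K^n:=K\cap\{u\circ\Phi\ge-n\}.$$
By \eqref{fibre}, $b^*=b$ on $\Int L\setminus P$. Hence $b^*=0$ on the compact sets $K^n$.

The set $\pi^{-1}(P)$ has measure zero. Let $z\in\Int L\setminus P$ with $b(z)<1$, and let $S\subset K\cap P$ be compact. Apply (F4) in $\C^k$ to $1+\varepsilon u$ and the sets $\Phi(S)\subset\Phi(L)$, and let $\varepsilon\to0$. This gives $\beta(z,S,L)=1$, so $\nu(S)=0$ by Lemma \ref{jensen}. Thus $\nu(K\cap P)=0$ and $\nu(K^n)\to1$.
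\end{proof}

\begin{prop}\label{gamma}
Let $\varnothing\ne A\subset D$ and $\gamma:=\gamma(\cdot,A,D)$.

1) Either $\gamma\equiv1$, or $\gamma<1$ everywhere. In the second case, the infimum defining $\gamma$ may be restricted to $K\subset A\cap\{\gamma=0\}$.

2) Let $(K^n,L^n)$ be increasing compact pairs with $\bigcup K^n=A$ and $\bigcup\Int L^n=D$. Then $\beta^*(\cdot,K^n,L^n)\searrow\gamma$. If $\gamma<1$, there are constants $c_n<1$ such that $\gamma\le c_n\,\beta^*(\cdot,K^n,L^n)$ on $\Int L^n$.

3) If $D$ is a manifold and $A$ is a Borel set, then $\gamma\le\om(\cdot,A,D)$. Equality holds if $D$ is also Stein.
\end{prop}

\begin{proof}
1) Suppose that $K\subset A$ and $\beta^*(z_0,K,L)<1$, and let $z\in D$. Enlarge $L$ so that the fibres over $z_0$ and $z$ lie in one component of $\pi^{-1}(\Int L)$. The maximum principle and \eqref{fibre} give $\beta^*(z,K,L)<1$. The second assertion follows from Part 2) of Lemma \ref{exhaust}.

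2) Let $(K,L)$ be a compact pair with $K\subset A$. For large $n$ we have $\beta^*(\cdot,K^n,L^n)\le\beta^*(\cdot,K\cap K^n,L)$ on $\Int L$. The right side tends to $\beta^*(\cdot,K,L)$ by Lemma \ref{exhaust}. This proves the convergence.

Now let $\gamma<1$ and fix $n$. By compactness there are $l>n$ and $0<c_n<1$ with $\beta^*(\cdot,K^l,L^l)\le c_n$ on $L^n$. If $v$ is a competitor for $(K^l,L^l)$, then $v/c_n$ is one for $(K^n,L^n)$. The inequality follows.

3) Locally, $\gamma$ is the infimum of a downward directed family of psh functions, so it is psh. Every nonempty compact set $K\subset A\cap\{\gamma>0\}$ lies in $\{\beta(\cdot,K,L)<\beta^*(\cdot,K,L)\}$, for any compact neighborhood $L$ of $K$. By (F3), $A\cap\{\gamma>0\}$ is pluripolar. Hence $\gamma\le\om$.

Let $D$ be Stein and let $(K,L)$ be a compact pair with $K\subset A$. Choose a psh function $u\not\equiv-\infty$ which is negative on $L$ and $-\infty$ on $A\setminus A^*$. By (F4), $\om+\varepsilon u\le\beta(\cdot,K,L)$ for all $\varepsilon>0$. So $\om\le\beta^*(\cdot,K,L)$ almost everywhere on $\Int L$, and hence everywhere on $\Int L$.
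\end{proof}

\subsection{The dual form of the two-constant inequality}
Let $\cF$ be a family of functions on a set $S$, and let $0<\theta<1$. A {\it $\theta$-sequence for $\cF$} is a sequence $(\alpha_k)_{k\ge0}$ of finitely supported complex measures on $S$ such that, for some constant $C$,
$$\Vert\alpha_k\Vert\le Ce^{\theta k},\qquad\sup_{g\in\cF}|\alpha_k(g)|\le Ce^{(\theta-1)k}.$$
Its {\it sum} is the function $g\mapsto\sum_k\alpha_k(g)$ on $\cF$. For $L\subset D$, let $\cH(L):=\{g\in\cO(D):|g|_L\le1\}$.

\begin{lem}\label{dual}
Let $K\neq\varnothing$. Assume either that $L=D$, or that $L$ is compact and $K$ is relatively compact in $\Int L$. If $z\in\Int L$ and $\beta(z,K,L)<\theta<1$, then there is a $\theta$-sequence on $K$ for $\cH(L)$ whose sum is $g\mapsto g(z)$.
\end{lem}

\begin{proof}
Fix $k$ and put $a:=e^{\theta k}$, $b:=e^{(\theta-1)k}$. Since $a^{1-\theta}b^\theta=1$, inequality \eqref{two} gives
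\begin{equation}\label{add}
|g(z)|\le a|g|_K+b,\qquad g\in\cH(L).
\end{equation}
We claim that $|g(z)|\le a|g|_S+2b$ for some finite $S\subset K$ and all $g\in\cH(L)$. If not, take finite sets $S_n$ increasing to a dense subset of $K$, and $g_n\in\cH(L)$ with $|g_n(z)|>a|g_n|_{S_n}+2b$. A subsequence converges locally uniformly on $\Int L$ to a function $g$ with $|g(z)|\ge a|g|_K+2b$. But $g$ satisfies \eqref{add}: if $L=D$ then $g\in\cH(L)$, and otherwise the convergence is uniform on $K$. This contradiction proves the claim.

By homogeneity, $|g(z)|\le a|g|_S+2b|g|_L$ for all $g\in\cO(D)$ bounded on $L$. By the Hahn--Banach theorem, a linear form dominated by a sum of two seminorms is a sum of two linear forms, each dominated by one of them. So there is a measure $\mu_k$ on $S$ with
$$\Vert\mu_k\Vert\le e^{\theta k},\qquad|g(z)-\mu_k(g)|\le2e^{(\theta-1)k}\quad(g\in\cH(L)).$$
Take $\alpha_0:=\mu_0$ and $\alpha_k:=\mu_k-\mu_{k-1}$.
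\end{proof}

\begin{lem}\label{tensor}
For $1\le j\le N$, let $(\alpha_{j,k})_k$ be a $\theta_j$-sequence for a family $\cF_j$ on $S_j$, and suppose that $\theta:=\sum\theta_j<1$. Let $\varphi$ be a function on $\prod S_j$ with $|\varphi|\le m$, such that for each $j$ all slices of $\varphi$ in the $j$th variable belong to $M\cF_j$. Then
$$\Lambda(\varphi):=\sum_{k_1,\dots,k_N\ge0}(\alpha_{1,k_1}\otimes\dots\otimes\alpha_{N,k_N})(\varphi)$$
converges absolutely. For $\theta<t<1$ we have $|\Lambda(\varphi)|\le C_t\,m^{1-t}M^t$, with $C_t$ independent of $\varphi$, $m$ and $M$. The number $\Lambda(\varphi)$ depends on the $N$ sequences only through their sums.
\end{lem}

\begin{proof}
Put $|k|:=\max k_j$. The general term is at most $Cme^{\theta|k|}$ in modulus. Integrating first in a variable for which $k_j=|k|$, we see that it is also at most $CMe^{(\theta-1)|k|}$. Hence it is at most $Cm^{1-t}M^te^{(\theta-t)|k|}$, which is summable.

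Summing first over $k_j$ shows that the $j$th sequence may be replaced by another with the same sum, provided the exponents still add up to less than $1$. Given two systems with the same sums, form a third by choosing for each $j$ the sequence with the smaller exponent. Each of the two can be turned into the third by such replacements.
\end{proof}

We also need Osgood's lemma on singular spaces.

\begin{lem}\label{osgood}
A bounded function on a product of complex spaces which is holomorphic in each variable is holomorphic.
\end{lem}

\begin{proof}
By induction it suffices to consider a function $h$ on $U\times V$. Let $U'\Subset U$ be open. Since $\cO(U)$ is nuclear, there are compactly supported measures $\mu_i$ on $U$ with $\Vert\mu_i\Vert\le1$, and $e_i\in\cO(U')$ with $\sum|e_i|_{U'}<\infty$, such that $g=\sum\mu_i(g)e_i$ on $U'$ for all $g\in\cO(U)$. The functions $w\mapsto\mu_i(h(\cdot,w))$ are bounded pointwise limits of Riemann sums, so they are holomorphic by Montel's theorem. The series $h(z,w)=\sum\mu_i(h(\cdot,w))e_i(z)$ converges uniformly on $U'\times V$.
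\end{proof}

\section{Part 1 of the proofs: Theorem B}

In this section and the next, the $D_j$ are irreducible. We consider systems $(K;L)=(K_1,\dots,K_N;L_1,\dots,L_N)$ with $\varnothing\ne K_j\subset A_j$, of two types:
\begin{itemize}
\item[(a)] $K_j=A_j$ and $L_j=D_j$ for all $j$;
\item[(b)] $L_j$ is compact and $K_j$ is relatively compact in $\Int L_j$ for all $j$.
\end{itemize}
Write $\X(K;L)\subset X$ for the corresponding cross, and $|f|_K$ for the supremum on $\prod K_j$. For $z\in\prod\Int L_j$ put $s(z):=\sum\beta(z_j,K_j,L_j)$, and let
$$\Omega(K;L):=\Big\{z\in\prod\Int L_j:\ \sum\beta^*(z_j,K_j,L_j)<1\Big\}.$$

Let $f\in\cO_s(X)$ be bounded on $\X(K;L)$, and let $s(z)<1$. Choose $\theta_j>\beta(z_j,K_j,L_j)$ with $\sum\theta_j<1$, and sequences $(\alpha_{j,k})_k$ for the points $z_j$ as in Lemma \ref{dual}. We define
\begin{equation}\label{def}
\hat f(z):=\sum_{k_1,\dots,k_N\ge0}(\alpha_{1,k_1}\otimes\dots\otimes\alpha_{N,k_N})(f).
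\end{equation}
By Lemma \ref{tensor} this does not depend on the choices. Nor does it change when $(K;L)$ is replaced by a larger system on whose cross $f$ is bounded, because the same sequences serve for the larger system.

\begin{prop}\label{bounded}
1) The functional $f\mapsto\hat f(z)$ is linear and multiplicative.

2) $|\hat f(z)|\le|f|_K^{1-s(z)}\,|f|_{\X(K;L)}^{s(z)}$.

3) $\hat f=f$ on $X\cap\{s<1\}$. If $f=F|_X$, where $F\in\cO(\bD)$ is bounded on $\prod L_j$, then $\hat f=F$.

4) $\hat f$ is holomorphic on $\Omega(K;L)$.
\end{prop}

\begin{proof}
1) Linearity is clear. On $K_j\times K_j$ consider the family $\cF_j$ of functions $g(x)g'(x')$ with $g,g'\in\cH(L_j)$. The images of the $\alpha_{j,k}$ under the diagonal embedding form a $\theta_j$-sequence for $\cF_j$. The measures $\sum_{l=0}^k\alpha_{j,l}\otimes\alpha_{j,k-l}$ form a $(\theta_j+\varepsilon)$-sequence for $\cF_j$, for every small $\varepsilon>0$. Both sequences have the sum $g(z_j)g'(z_j)$. Apply Lemma \ref{tensor} to $\varphi(x,x'):=f_1(x)f_2(x')$. The first system of sequences gives $\widehat{f_1f_2}(z)$, and the second gives $\hat f_1(z)\hat f_2(z)$.

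2) Given $s(z)<t<1$, choose the $\theta_j$ with $\sum\theta_j<t$. Apply the estimate of Lemma \ref{tensor} to $f^n$, use Part 1), and take $n$th roots. Then let $n\to\infty$ and $t\to s(z)$.

3) By symmetry, suppose that $z_j\in A_j$ for $j\ge2$. For both types of system, every slice of $f$ in the $j$th variable is bounded on $L_j$. Sum \eqref{def} first over $k_N$, then over $k_{N-1}$, and so on. The sum over $k_j$ acts on finitely many slices, whose other variables lie in the sets $A_i$, and it evaluates them at $z_j$. The result is $f(z)$. The same argument applies to $F$ at any point.

4) Fix $\theta_j>0$ with $\theta:=\sum\theta_j<1$, and put $U_j:=\{\beta^*(\cdot,K_j,L_j)<\theta_j\}$. The products $\prod U_j$ obtained in this way cover $\Omega(K;L)$, and $\hat f$ is bounded on them. By Lemma \ref{osgood} and symmetry, it suffices to prove holomorphy in $z_1\in U_1$.

Fix $z_2,\dots,z_N$ and their sequences. For $k'=(k_2,\dots,k_N)$ put
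$$h_{k'}(z_1):=(\alpha_{2,k_2}\otimes\dots\otimes\alpha_{N,k_N})\big(f(z_1,\cdot)\big).$$
Then $h_{k'}\in\cO(D_1)$, and summing \eqref{def} first over $k_1$ gives $\hat f=\sum h_{k'}$. As in Lemma \ref{tensor},
$$|h_{k'}|_{L_1}\le Ce^{(\theta-\theta_1)|k'|},\qquad|h_{k'}|_{K_1}\le Ce^{(\theta-\theta_1-1)|k'|}.$$
By \eqref{two}, $|h_{k'}|_{U_1}\le Ce^{(\theta-1)|k'|}$. So the series converges uniformly on $U_1$.
\end{proof}

\begin{lem}\label{test}
Let $K_j\subset L_j\subset D_j$ be arbitrary sets, let $z_j\in L_j$, and let $t<\sum\beta(z_j,K_j,L_j)$. There are $\lambda>0$ and $F\in\cO(\bD)$, bounded on $\prod L_j$, such that
$$|F|_K\le1,\qquad|F|_{\X(K;L)}\le e^\lambda,\qquad|F(z)|>e^{t\lambda}.$$
\end{lem}

\begin{proof}
Choose competitors with $\sum c_j\log|g_j(z_j)|>t$. After decreasing the $c_j$ slightly, we may assume that $c_j=n_j/\lambda$ with positive integers $n_j$ and $\lambda$. Take $F(w):=\prod g_j(w_j)^{n_j}$.
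\end{proof}

\noindent{\it Proof of Theorem B.} We use the system of type (a). Part 2) is Lemma \ref{test}. Part 1) follows from Proposition \ref{bounded}, once we know that the interior $U$ of $\{\beta<1\}$ lies in $\Omega(K;L)$. Take resolutions $\pi_j$ of the $D_j$. On the preimage of $U$, the psh function $\sum\big(\beta(\pi_j(\cdot),A_j,D_j)\big)^*$ is less than $1$ almost everywhere. By the maximum principle it is less than $1$ everywhere there, and \eqref{fibre} finishes the proof. \hfill$\square$

\section{Part 2 of the proofs: Theorem A}

Write $\gamma_j:=\gamma(\cdot,A_j,D_j)$. If some $\gamma_j\equiv1$, then $\widetilde X$ is empty and there is nothing to prove. By Proposition \ref{gamma} we may therefore assume that $\gamma_j<1$ everywhere, for all $j$.

Call $(K;L)$ {\it admissible} if each $(K_j,L_j)$ is a compact pair with $K_j\subset A_j\cap\{\gamma_j=0\}$. Then $\X(K;L)$ is a compact subset of $\widetilde X$. The admissible systems are directed by inclusion, and by Proposition \ref{gamma} the corresponding open sets $\Omega(K;L)$ have union $\widetilde X$.

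\smallskip
\noindent{\bf Step 1:} {\it Every $f\in\cO_s(X)$ is bounded on $\X(K;L)$ when $(K;L)$ is admissible.}

We argue by induction on $N$, the case $N=1$ being obvious. Choose an admissible system $(K';L')$ with $\X(K;L)\subset\Omega(K';L')$. For $i=1,2$, let $Y_i$ be the $(N-1)$-fold cross of the pairs $(K'_j,L'_j)$, $j\ne i$. Let $S_i^n$ be the set of $a\in K'_i$ such that the function obtained from $f$ by setting $z_i=a$ has modulus at most $n$ on $Y_i$. By the induction hypothesis, $S_i^n\nearrow K'_i$.

Put $S^n:=(S_1^n,S_2^n,K'_3,\dots,K'_N)$. Then $|f|\le n$ on $\X(S^n;L')$. Indeed, $z_2\in S_2^n$ on the first branch of this cross, and $z_1\in S_1^n$ on all the others. By Part 1) of Lemma \ref{exhaust}, the open sets $\Omega(S^n;L')$ increase to $\Omega(K';L')$. So one of them contains $\X(K;L)$. For this $n$, Parts 2) and 3) of Proposition \ref{bounded} give $|f|\le n$ on $\X(K;L)$.

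\smallskip
\noindent{\bf Step 2:} {\it Proof of Part 1).}

Let $Z=\C$. By Step 1, formula \eqref{def} defines $\hat f$ on $\Omega(K;L)$ for every admissible system. These definitions agree, since the systems are directed. Proposition \ref{bounded} gives all the required properties, together with
\begin{equation}\label{max}
|\hat f|_{\Omega(K;L)}\le|f|_{\X(K;L)}.
\end{equation}

Now let $Z$ be Stein, and put $T\varphi:=\widehat{\varphi\circ f}$ for $\varphi\in\cO(Z)$. If $(K;L)$ is admissible, every $\varphi$ is bounded on $f(\X(K;L))$, so this set is relatively compact in $Z$. By \eqref{max}, $T:\cO(Z)\to\cO(\widetilde X)$ is a continuous unital algebra homomorphism. By Forster's theorem \cite{fo}, every such homomorphism has the form $\varphi\mapsto\varphi\circ\hat f$ with $\hat f\in\cO(\widetilde X,Z)$. Since $\cO(Z)$ separates points, $\hat f=f$ on $X\cap\widetilde X$.

\smallskip
\noindent{\bf Step 3:} {\it Proof of Part 2).}

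We use the classical category argument for domains of existence. For each $j$ choose compact pairs $(K_j^n,L_j^n)$ as in Part 2) of Proposition \ref{gamma}. Put $p_n(f):=|f|_{\X(K^n;L^n)}$. The functions $f\in\cO_s(X)$ for which all $p_n(f)$ are finite form a Fr\'echet space $\mathcal E$, which contains the restrictions of all $F\in\cO(\bD)$.

By Part 2) of Lemma \ref{exhaust}, $\Omega(K^n;L^n)$ is a union of sets $\Omega(K;L^n)$ with $(K;L^n)$ admissible and $K_j\subset K_j^n$. So \eqref{max} gives $|\hat f|\le p_n(f)$ on $\Omega(K^n;L^n)$. These open sets increase to $\widetilde X$. Hence $f\mapsto\hat f$ is continuous from $\mathcal E$ to $\cO(\widetilde X)$.

Fix a countable base of $\bD_\reg$ consisting of domains. Let $U\not\subset\widetilde X$ belong to this base, and let $V$ be a component of $U\cap\widetilde X$. Then
$$\mathcal E_{U,V}:=\{(f,h)\in\mathcal E\times\cO(U):\ h=\hat f\text{ on }V\}$$
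is a Fr\'echet space, and its projection to $\mathcal E$ is injective. We claim that this projection is not onto.

Suppose that it is. Choose $z^0\in U\setminus\widetilde X$ and a compact neighborhood $Q\subset U$ of $z^0$. By the open mapping theorem there are $C$ and $n$ with $|h|_Q\le Cp_n(f)$ on $\mathcal E_{U,V}$. We may assume that $Q\subset\prod\Int L_j^n$. Applying the inequality to the powers of $F\in\cO(\bD)$, we get $|F|_Q\le p_n(F)$. On the other hand $\sum\gamma_j(z_j^0)\ge1$, so Part 2) of Proposition \ref{gamma} yields $\sum\beta^*(z_j^0,K_j^n,L_j^n)>1$. Hence $\sum\beta(z_j,K_j^n,L_j^n)>1$ for some $z\in Q$. Lemma \ref{test} with $t=1$ gives $F$ with $|F(z)|>p_n(F)$, a contradiction.

By Banach's theorem, the image of each $\mathcal E_{U,V}$ is therefore meagre. There are countably many pairs $(U,V)$, so some $f\in\mathcal E$ lies in none of the images.

Suppose that $\hat f$ continues to a domain $W\not\subset\widetilde X$. Then some $h\in\cO(W)$ equals $\hat f$ on a component $W_0$ of $W\cap\widetilde X$, and $W_0$ has a boundary point $z^0\in W\setminus\widetilde X$. Choose $U$ in the base with $z^0\in U\subset W$, and a component $V$ of $U\cap\widetilde X$ meeting $W_0$. Then $(f,h|_U)\in\mathcal E_{U,V}$, contrary to the choice of $f$. This proves Theorem A. \hfill$\square$

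\section{Part 3 of the proofs: Theorem C}

Here the spaces $D_j$ may be reducible and manifolds may be disconnected. Let $\pi:\cM\to D$ be a resolution. Bounded psh functions extend uniquely across nowhere dense analytic sets, so
\begin{equation}\label{omfibre}
\om(z,A,D)=\max_{\pi^{-1}(z)}\om(\cdot,\pi^{-1}(A),\cM).
\end{equation}
The first part of the next lemma is the level set technique of \cite[Proposition 3.5]{ng1}.

\begin{lem}\label{level}
Let $A\subset D$, $0<t\le1$ and $D^t:=\{\om(\cdot,A,D)<t\}$.

1) If $D$ is a manifold, every component of $D^t$ meets $A$ in a nonpluripolar set. For any $D$, two holomorphic mappings on $D^t$ which agree on $A\cap D^t$ coincide.

2) If open sets $G_n$ increase to $D$, then $\om(\cdot,A\cap G_n,G_n)\searrow\om(\cdot,A,D)$.

3) For a cross with $N\ge1$ factors, $\om(z,\bA\cap\widehat X,\widehat X)=\sum\om(z_j,A_j,D_j)$ on $\widehat X$.
\end{lem}

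\begin{proof}
By the density of the regular part and \eqref{omfibre}, it suffices to treat manifolds. Write $\om=\om(\cdot,A,D)$. Let $u\le t$ be psh on $D^t$, with $u\le0$ on $A\cap D^t$ outside a pluripolar set. The function equal to $\max(u,\om)$ on $D^t$ and to $\om$ elsewhere is psh. Therefore
\begin{equation}\label{comp}
u\le\om\quad\text{on }D^t.
\end{equation}

If a component of $D^t$ met $A$ in a pluripolar set, then taking $u=t$ on it and $u=0$ on the other components would contradict \eqref{comp}. This and the identity theorem prove 1).

The limit in 2) is psh, is at least $\om$, and vanishes on $A$ outside a pluripolar set. So it equals $\om$.

In 3), the product $\prod(A_j\cap A_j^*)$ is locally pluriregular, and its complement in $\bA$ is pluripolar. Both sides vanish on this product. The inequality $\ge$ follows from the extremal property of the left side. The inequality $\le$ follows by applying \eqref{comp} in one variable after another. In the $j$th variable we subtract $c:=\sum_{i<j}\om(z_i,A_i,D_i)$ and take $t=1-c$, keeping $z_i\in A_i\cap A_i^*$ for $i>j$.
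\end{proof}

We say that a mapping on $\pi^{-1}(U)$ {\it descends} if it has the form $g\circ\pi$ with $g$ holomorphic on $U$.

\begin{lem}\label{descent}
Let $U\subset D$ be open, let $W$ be a connected manifold, and let $h\in\cO(\pi^{-1}(U)\times W,Z)$. If $h(\cdot,w)$ descends for all $w$ in a nonpluripolar set, then it descends for all $w\in W$.
\end{lem}

\begin{proof}
If $\pi(p)=\pi(q)$, then $h(p,\cdot)=h(q,\cdot)$ by the identity theorem. So $h(p,w)=h_0(\pi(p),w)$, and $h_0$ is continuous because $\pi$ is proper.

Fix an open set $U'\Subset U$, and let $W'$ be the set of $w$ for which $h_0(\cdot,w)$ is holomorphic on $U'$. Since $W'$ is nonpluripolar, it suffices to show that it is analytic. Every point of $W$ has a neighborhood $W_0$ for which there is a finite open cover $(U_i)$ of $U'$ such that each $h_0(U_i\times W_0)$ lies in a chart of $Z$. By (F2) and the Hahn--Banach theorem, $W'\cap W_0$ is the common zero set of the holomorphic functions
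$$w\mapsto\int\varphi(h_0(x,w))\,d\mu(x).$$
Here $\varphi$ runs over the coordinates of the $i$th chart, and $\mu$ over the compactly supported measures on $U_i$ that annihilate $\cO(U_i)$.
\end{proof}

We now prove Theorem C. Write $\om_j:=\om(\cdot,A_j,D_j)$.

\smallskip
\noindent{\bf Step 1:} {\it There is $\hat f\in\cO(\widehat X,Z)$ equal to $f$ on $X\cap\widehat X$.}

Take resolutions $\pi_j:\cM_j\to D_j$, let $\pi$ be their product, and put $A'_j:=\pi_j^{-1}(A_j)$. We may assume $\widehat X\ne\varnothing$, so that the $A'_j$ are nonpluripolar. Theorem 1 extends $f\circ\pi$ to a holomorphic mapping $h$ on $\{\sum\om(\cdot,A'_j,\cM_j)<1\}$. By \eqref{omfibre} this set contains $\pi^{-1}(\widehat X)$.

Fix $t_j>0$ with $\sum t_j<1$, and put $U_j:=\{\om_j<t_j\}$. The mapping $h$ is holomorphic on $\pi_1^{-1}(U_1)\times W$, where
$$W:=\Big\{\sum_{j\ge2}\om(\cdot,A'_j,\cM_j)<1-t_1\Big\}\supset\prod_{j\ge2}\pi_j^{-1}(U_j).$$
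By Parts 1) and 3) of Lemma \ref{level}, each component of $W$ meets $\prod_{j\ge2}A'_j$ in a nonpluripolar set. For $w$ in this set, $h(\cdot,w)$ is a slice of $f\circ\pi$, so it descends. By Lemma \ref{descent} it descends for every $w\in W$.

The same holds in each variable. Hence $h=\hat f\circ\pi$ over $\prod U_j$, where $\hat f$ is continuous and holomorphic in each variable. By Lemma \ref{osgood}, applied in charts of $Z$, $\hat f$ is holomorphic. The products $\prod U_j$ cover $\widehat X$, and Step 1 follows.

\smallskip
\noindent{\bf Step 2:} {\it Enlargement of $A_1$.}

For $w=(z_2,\dots,z_N)$ put
$$\omega'(w):=\sum_{j\ge2}\om_j(z_j),\qquad G:=\{\omega'<1\},\qquad B:=G\cap\prod_{j\ge2}A_j.$$
By Lemma \ref{level}, $\om(\cdot,B,G)=\omega'$. For $a\in A_1$, Step 1 extends $f(a,\cdot)$ to a mapping $g_a\in\cO(G,Z)$. If $N=2$, we simply take $g_a=f(a,\cdot)|_G$.

Let open sets $G_n\Subset G$ increase to $G$, and fix $n$. We claim that there is an $F_\sigma$ set $F_n\supset A_1$ such that, for each $a\in F_n$, some $g\in\cO(G_n,Z)$ equals $f(a,\cdot)$ on $B\cap G_n$.

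Fix a countable base of $G$, and a countable base of $Z$ whose members are relatively compact in charts. For each $a\in A_1$ there is a finite list of pairs $(V_i,W_i)$ of basic sets such that the $V_i$ cover $\overline{G_n}$ and $g_a(V_i)\subset W_i$. There are countably many such lists. So $A_1$ is a countable union of sets $S_l$, on each of which one list works. By Montel's theorem, each family $\{g_a:a\in S_l\}$ is relatively compact in $\cO(G_n,Z)$.

If $a\in\overline{S_l}$, take $a_\nu\in S_l$ tending to $a$ such that $g_{a_\nu}$ converges on $G_n$ to some $g$. For $b\in B\cap G_n$ we have $g(b)=\lim f(a_\nu,b)=f(a,b)$. The claim follows with $F_n:=\bigcup_l\overline{S_l}$.

\smallskip
\noindent{\bf Step 3:} {\it Proof of Part 1).}

Choosing one such $g$ for each $a\in F_n$, we obtain a separately holomorphic mapping on $\X(F_n,B\cap G_n;D_1,G_n)$ which equals $f$ on $D_1\times(B\cap G_n)$. Apply Step 1 to it. Since $\om(\cdot,F_n,D_1)\le\om_\sigma(\cdot,A_1,D_1)$, we get a holomorphic mapping $\hat f_n$ on
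$$\Omega_n:=\{(z,w)\in D_1\times G_n:\ \om_\sigma(z,A_1,D_1)+\om(w,B\cap G_n,G_n)<1\}$$
which equals $f$ on $\Omega_n\cap(D_1\times B)$.

By Part 2) of Lemma \ref{level}, $\Omega_n\nearrow\widehat X_\sigma$. By Part 1) of that lemma, applied for each fixed $z$, we have $\hat f_{n+1}=\hat f_n$ on $\Omega_n$. The resulting mapping $\hat f\in\cO(\widehat X_\sigma,Z)$ agrees with $f$ on the first branch of the cross. The same lemma shows that this property determines $\hat f$, and that $\hat f(a,w)=g_a(w)$ whenever $a\in A_1$ and $(a,w)\in\widehat X_\sigma$. Hence $\hat f$ agrees with $f$ on the other branches too.

\smallskip
\noindent{\bf Step 4:} {\it Proof of Part 2).}

By the definition of $\om_\sigma$, there are an $F_\sigma$ set $F\supset A_1$ and a point $z\in W$ with $\om(z_1,F,D_1)+\sum_{j\ge2}\om_j(z_j)>1$. Let $Y$ be the cross obtained by replacing $A_1$ with $F$. By Proposition \ref{gamma}, $\widetilde Y=\widehat Y$. This set contains $\widehat X_\sigma$ and does not contain $W$. Take the function on $Y$ given by Part 2) of Theorem A, and let $f$ be its restriction to $X$. By uniqueness, the two extensions agree on $\widehat X_\sigma$. So $\hat f$ does not continue to $W$. \hfill$\square$

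\section{Part 4: Corollary D and examples}

\subsection{Proof of Corollary D}
Assume (i), and apply Step 2 of Section 6 with $G=B=E$. The sets $F_n$ are nonpluripolar, so $\om(\cdot,F_n,D)<1$, while $\om(\cdot,G_n,G_n)=0$. By Theorem 1, $f$ is holomorphic on each $D\times G_n$. This proves (ii), and (ii) implies (iii).

For the converse we adapt Terada's counterexample \cite{te2}. Suppose that $A\subset\bigcup K^n$, where the $K^n$ are increasing compact pluripolar sets. Choose a psh function $u$ equal to $-\infty$ on $\bigcup K^n$, and a point $z^0$ with $u(z^0)>-\infty$. Take a compact exhaustion $(L^n)$ of $D$ with $K^n\cup\{z^0\}\subset L^n$. By (F4), $\beta(z^0,K^n,L^n)=1$. Put
$$B^n:=\{w:\ |w|\le1-2^{-n},\ \operatorname{Im}w\notin(0,4^{-n})\},\qquad w_n:=i\,4^{-n}/2.$$
The sets $B^n$ are polynomially convex and increase to $E$. We have $w_n\notin B^n$, so $\beta(w_n,B^n,E)>0$. Also $w_n\in B^l$ for $l>n$.

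Using Lemma \ref{test} with $t=1$ and taking normalized powers, we choose inductively $H_n\in\cO(D\times E)$ such that $|H_n|\le2^{-n}$ on $\X(K^n,B^n;L^n,E)$ and
$$|H_n(z^0,w_n)|\ge n+1+\sum_{l<n}|H_l(z^0,w_n)|.$$
Then $f:=\sum H_n$ is separately holomorphic on $\X(A,E;D,E)$ and $|f(z^0,w_n)|\ge n$. So $f$ is unbounded near $(z^0,0)$, and (iii) fails. \hfill$\square$

\subsection{Examples}
By Theorem A and Proposition \ref{gamma}, $\widehat X$ is the exact domain for $F_\sigma$ subsets of Stein manifolds. The first two examples show that neither hypothesis can be dropped.

\begin{ex}\label{gdelta}
Let $p\not\equiv-\infty$ be subharmonic on $\C$ and such that $P:=\{p=-\infty\}$ is dense. Then $P$ is a polar dense $G_\delta$ set. By Baire's theorem, whenever countably many closed sets cover $P$, one of them contains a disc. Bounded subharmonic functions on $\C$ are constant, so
$$\om_\sigma(\cdot,P,\C)\equiv0,\qquad\text{whereas}\qquad\om(\cdot,P,\C)\equiv1.$$
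Let $E':=\{|w|<1/2\}$. By Theorem C, every separately holomorphic mapping from $\X(P,E';\C,E)$ to a space with the Hartogs extension property extends to $\C\times E$.

For an example satisfying the hypotheses of Theorem 1, take
$$D_1=\C\times E,\quad A_1=(P\times E)\cup(\C\times E'),\quad D_2=E,\quad A_2=E'.$$
Then $\widehat X=\{(z,\zeta,w)\in\C\times E^2:|\zeta w|<1/2\}$. Let $F\supset A_1$ be a countable union of closed sets $F_l$. The function $\om(\cdot,F,D_1)$ depends only on $\zeta$, and it vanishes almost everywhere on $F$. The closed sets $\{\zeta:\Delta\times\{\zeta\}\subset F_l\}$, where $\Delta$ runs over the rational discs, form a countable cover of $E$. So this function vanishes for almost all $\zeta$, and hence identically. Thus $\widehat X_\sigma=\bD\ne\widehat X$, although both factors are convex.

Finally, Theorem C would be false with $\om_\sigma$ in two factors, for it would make every separately holomorphic function on $\X(P,P;\C,\C)$ the restriction of an entire function. This cross is dense in $\C^2$, and for suitable $c$ it lies in a component $\Omega\ne\C^2$ of the pseudoconvex set $\{p(z)+p(w)<c\}$. A function with domain of existence $\Omega$ gives a counterexample.
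\end{ex}

\begin{ex}\label{grauert}
We use a construction of Grauert. Let $T$ be the quotient of $\C^2$ by the group generated by $(0,1)$, $(i,0)$ and $(i\sqrt2,i)$. Put
$$D:=\{0<\operatorname{Re}z_1<1\}\subset T,\qquad A:=D\cap\{\operatorname{Re}z_1<1/2\},\qquad X:=\X(A,A;D,D).$$
A holomorphic function on $D$ is bounded on each compact level set of $\operatorname{Re}z_1$, so it does not depend on $z_2$. It then has the periods $i$ and $i\sqrt2$ in $z_1$, so it is constant. Hence $\gamma\equiv0$ and $\widetilde X=D\times D$. On the other hand $\om(\cdot,A,D)\ge2\operatorname{Re}z_1-1$, so $X\subset\widehat X\ne D\times D$.

Complex Lie groups have the Hartogs extension property \cite{asy}. By the maximum principle, the property passes to open sublevel sets of psh functions. So $Z:=\widehat X$ has it. The inclusion $X\to Z$ does not extend to $\widetilde X$, because an extension would be the identity.
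\end{ex}

\begin{ex}\label{discrete}
Let $A\subset E$ be a discrete set which has every point of an open arc $I\subset\partial E$ as a nontangential limit point. By Fatou's theorem, $\beta(\cdot,A,E)$ is at most the harmonic measure $\eta$ of $\partial E\setminus I$. By Theorem B, every bounded separately holomorphic function on $\X(A,A;E,E)$ extends to the nonempty open set $\{\eta(z)+\eta(w)<1\}$. Here $\widehat X$ is empty.
\end{ex}

\smallskip
We close with what has not been settled.

\smallskip
1. For the class of all targets with the Hartogs extension property, we have the exact domain for $F_\sigma$ subsets of Stein manifolds. The argument of Example \ref{grauert} also shows that $\widehat X$ is exact for this class when the $A_j$ are locally pluriregular and the $D_j$ are connected manifolds that have this property themselves. We do not know the exact domain for arbitrary factors.

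\smallskip
2. For unbounded functions, what is the common domain of extension when two or more of the $A_j$ are not $F_\sigma$ sets? Theorems B and C also leave undecided the points at which the relevant sum is exactly $1$.

\end{document}
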